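\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\I}[1]{\mathrm{I}\{#1\}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\bR}{\mathbf{R}}

\title{On the Gaussian Broadcast Channel\\ Linear Feedback Is Suboptimal at Every SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether linear-feedback codes achieve the capacity region of the Gaussian broadcast channel with independent noises, private messages, and noiseless feedback. For two receivers we answer this for every rate pair. If an explicit inequality holds, then a linear code meets the Ozarow--Leung outer bound. At all other pairs of positive rates, a nonlinear code needs strictly less power than every linear one. Such pairs occur at every signal-to-noise ratio (SNR), so the linear-feedback capacity region is never the capacity region. The nonlinear code adds rare pulses of large amplitude to a linear code, and each receiver detects them with an asymmetric threshold quantizer.

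The same construction shows that, for any number $K\geq2$ of equally noisy receivers and at every SNR, the sum capacity exceeds the linear-feedback sum capacity. Finally, nonlinear feedback lowers the minimum energy per bit from $-1.59$dB to below $-1.72$dB, whereas linear feedback does not lower it.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We consider a transmitter that sends independent messages to several receivers over a Gaussian channel and learns their past outputs through noiseless feedback. With one receiver, capacity is achieved by a code that uses the feedback linearly \cite{sk}. Linear feedback also achieves the sum capacity of the two-user Gaussian multiple-access channel \cite{ozarow}. For the broadcast channel, Ozarow and Leung-Yan-Cheong \cite{ol} showed in 1984 that linear feedback enlarges the capacity region, and they derived an outer bound. The capacity region has remained unknown.

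The scheme of \cite{ol} was extended to more receivers by Kramer \cite{kramer} and improved by Elia \cite{elia} and by Ardestanizadeh, Minero, and Franceschetti \cite{amf}. Belhadj Amor, Steinberg, and Wigger \cite{asw} then found the best that linear feedback can do: the whole region for two receivers, and the sum rate for $K$ equally noisy ones. For two receivers, the gap between the linear sum rate and the sum capacity vanishes as the signal-to-noise ratio (SNR) grows \cite{glsw}. Nonlinear schemes are available for general broadcast channels \cite{sw,vp}, but to our knowledge they have not been shown to exceed the region of \cite{asw}. (The suboptimality result in \cite{wmw} concerns a common message and a narrower class of linear schemes.) This leaves open whether linear feedback is optimal.

Here we show that it is not, at any SNR. For two receivers we also determine exactly the rate pairs at which it is optimal: they are the pairs at which it meets the outer bound of \cite{ol}.

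Our main tool comes from Koch and Lapidoth \cite{kl}. They showed that flash signaling \cite{verdu} loses nothing per unit-energy when the receiver keeps only one bit, provided that the quantizer's threshold lies just below the amplitude of the pulse. We use such a pulse inside a linear feedback code. Occasionally the noise drives this code into a state that takes much energy to correct. The transmitter can then skip the correction and announce the state with a single pulse, which all receivers detect by thresholding. We show that, at a suitably chosen frequency, the announcement is cheaper than the correction.

Two related ideas should be credited. That one common signal can resolve the uncertainty of several receivers goes back to Dueck \cite{dueck} and underlies \cite{sw,vp}. Modifying a linear strategy on a tail event was used by Lu and Li \cite{luli} to derive a necessary condition for linear optimality in Witsenhausen's counterexample.

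Section~\ref{sec:channel} describes the channel and states the known converses that we use. Section~\ref{sec:results} presents our results, and Section~\ref{sec:flash} the coding scheme. Sections~\ref{sec:proof1} through~\ref{sec:proof3} contain the proofs, and Section~\ref{sec:conclusion} concludes.

\section{Channel Model and Capacity}
\label{sec:channel}
At time $t$ the transmitter sends $X_t\in\mathbb{R}$, and Receiver~$i$ observes
\begin{equation}
Y_{i,t}=X_t+Z_{i,t},\quad i=1,\ldots,K.
\end{equation}
The noise samples are independent across $i$ and $t$, and $Z_{i,t}$ is centered Gaussian of variance $\sigma_i^2>0$. The messages $M_1,\ldots,M_K$ are independent and uniform, and Receiver~$i$ guesses $M_i$ from its own outputs. The input $X_t$ is a function of the messages and of all outputs before time~$t$. In particular, the transmitter knows the past noise. A code of blocklength $n$ has power at most $P$ if $\sum_t\E[X_t^2]\leq nP$. Rates are in nats per channel use.

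The \emph{capacity region} $\mathcal{C}(P)$ is the closure of the set of rate tuples $\bR=(R_1,\ldots,R_K)$ that can be achieved with power $P$ and vanishing probability of error. Following \cite{asw}, we call a code \emph{linear} if
\begin{equation}
X_t=\psi_t(M_1,\ldots,M_K)+\sum_{i}\sum_{s<t}c_{i,s,t}Y_{i,s}
\end{equation}
with deterministic coefficients. The functions $\psi_t$ and the decoders are arbitrary. Restricting to such codes defines $\mathcal{C}_{\lin}(P)$. We denote the largest sum rates in the two regions by $C(P)$ and $C_{\lin}(P)$, and we define
\begin{equation}
P^\star(\bR)\triangleq\inf\{P\colon\bR\in\mathcal{C}(P)\},\qquad
P_{\lin}(\bR)\triangleq\inf\{P\colon\bR\in\mathcal{C}_{\lin}(P)\}.
\end{equation}
By time sharing, $P^\star$ is finite and convex, so it is continuous where all rates are positive. Thus, for positive rates,
\begin{equation}
\label{eq:interior}
P^\star(\bR)<P\quad\Longrightarrow\quad\text{$\bR$ is an interior point of $\mathcal{C}(P)$.}
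\end{equation}

For $K=2$ we write
\begin{equation}
a_i\triangleq e^{R_i},\qquad \sigma_0^2\triangleq\frac{\sigma_1^2\sigma_2^2}{\sigma_1^2+\sigma_2^2}.
\end{equation}
We rely on two published results. The first is obtained by revealing one output to the other receiver, which makes the channel physically degraded.

\begin{proposition}[Outer Bound \cite{ol,elgamal}]
\label{prop:ol}
If $(R_1,R_2)\in\mathcal{C}(P)$, then for some $0\leq P'\leq P$
\begin{equation}
a_1^2\leq\frac{P+\sigma_1^2}{P'+\sigma_1^2},\qquad a_2^2\leq1+\frac{P'}{\sigma_0^2}.
\end{equation}
\end{proposition}
Eliminating $P'$ gives
\begin{equation}
\label{eq:ol}
P^\star(\bR)\geq P_{\mathrm{OL}}(\bR)\triangleq\sigma_1^2(a_1^2-1)+\sigma_0^2a_1^2(a_2^2-1)
\end{equation}
and the same holds with the indices $1$ and $2$ exchanged. The second result combines the duality theorem of \cite{asw} with the multiple-access converses of \cite{ozarow,awkj}.

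\begin{proposition}[Linear Feedback \cite{asw}]
\label{prop:lin}
\mbox{}
\begin{enumerate}
\item If $(R_1,R_2)\in\mathcal{C}_{\lin}(P)$, then there exist $p_1,p_2\geq0$ and $0\leq\rho\leq1$ with $\sigma_1^2p_1+\sigma_2^2p_2=P$ and
\begin{equation}
\label{eq:mac}
a_i^2\leq1+p_i(1-\rho^2),\quad i=1,2,\qquad
a_1^2a_2^2\leq1+p_1+p_2+2\rho\sqrt{p_1p_2}.
\end{equation}
\item If $K\geq2$ and all noise variances equal $\sigma^2$, then $C_{\lin}(P)=\frac12\log(1+\phi P/\sigma^2)$, where $\phi$ is the unique solution in $[1,K]$ of
\begin{equation}
\label{eq:phi}
\Bigl(1+\frac{\phi P}{\sigma^2}\Bigr)^{K-1}=\Bigl(1+\frac{\phi(K-\phi)P}{K\sigma^2}\Bigr)^{K}.
\end{equation}
\end{enumerate}
\end{proposition}

\section{Main Results}
\label{sec:results}
Section~\ref{sub:region} treats the two-receiver capacity region, Section~\ref{sub:sum} the sum capacity, and Section~\ref{sub:cue} the capacity per unit-energy.

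\subsection{Capacity Region}
\label{sub:region}
If one of the two rates is zero, then feedback is not needed and linear codes are optimal. For positive rates define
\begin{equation}
k_i\triangleq\frac{a_i^2-1}{1+a_1a_2},\qquad u\triangleq\frac{1+a_1a_2}{a_1+a_2}.
\end{equation}

\begin{theorem}[When Linear Feedback Is Optimal]
\label{thm:main}
Let $K=2$ and $R_1,R_2>0$.
\begin{enumerate}
\item If $k_1\sigma_1^2\geq\sigma_2^2$, then
\begin{equation}
\label{eq:tight}
P^\star(\bR)=P_{\lin}(\bR)=\sigma_1^2(a_1^2-1)+\sigma_0^2a_1^2(a_2^2-1).
\end{equation}
If $k_2\sigma_2^2\geq\sigma_1^2$, then the same holds with the indices $1$ and $2$ exchanged.
\item In the remaining case
\begin{equation}
\label{eq:middle}
k_1\sigma_1^2<\sigma_2^2\quad\text{and}\quad k_2\sigma_2^2<\sigma_1^2
\end{equation}
we have
\begin{equation}
\label{eq:strict}
P^\star(\bR)<P_{\lin}(\bR)=u^2\bigl[\sigma_1^2(a_1^2-1)+\sigma_2^2(a_2^2-1)\bigr].
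\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof1}.
\end{IEEEproof}

Part~1) gives a portion of the boundary of the capacity region. It can also be obtained by comparing the region of \cite{asw} with the bound of \cite{ol}, although we have not seen it stated. The strict inequality in Part~2) is our main contribution.

\begin{corollary}[Linear Feedback Never Achieves the Capacity Region]
\label{cor:never}
For $K=2$ and all positive $P$, $\sigma_1^2$, $\sigma_2^2$, the region $\mathcal{C}(P)$ is strictly larger than $\mathcal{C}_{\lin}(P)$.
\end{corollary}
\begin{IEEEproof}
On the curve $\sigma_1^4(a_1^2-1)=\sigma_2^4(a_2^2-1)$, both $k_1\sigma_1^2/\sigma_2^2$ and $k_2\sigma_2^2/\sigma_1^2$ equal $\sqrt{k_1k_2}<1$, so \eqref{eq:middle} holds. Along this curve the right-hand side (RHS) of \eqref{eq:strict} increases strictly and continuously from $0$ to $\infty$. By \eqref{eq:interior}, the points just beyond the one where it equals $P$ lie in $\mathcal{C}(P)$. They do not lie in $\mathcal{C}_{\lin}(P)$.
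\end{IEEEproof}

For example, if $\sigma_1^2=\sigma_2^2=\sigma^2$ and $R_1\geq R_2>0$, then linear feedback is optimal if, and only if, $a_2\leq a_1-2/a_1$. This requires $a_1>2$. Hence, for $P\leq3\sigma^2$, every pair of positive rates in $\mathcal{C}_{\lin}(P)$ can be improved in both coordinates.

\subsection{Sum Capacity}
\label{sub:sum}
\begin{theorem}[Sum Capacity]
\label{thm:sum}
We have $C(P)>C_{\lin}(P)$ in each of the following cases:
\begin{enumerate}
\item $K\geq2$, the noise variances are equal, and $P>0$ is arbitrary.
\item $K=2$ and $C_{\lin}(P)$ exceeds the sum capacity without feedback.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof2}.
\end{IEEEproof}

\subsection{Capacity Per Unit-Energy}
\label{sub:cue}
The gains in Theorems~\ref{thm:main} and~\ref{thm:sum} come from rare events, and the proofs guarantee only that they are positive. A second scheme shows that at low SNR linear codes lose a fixed fraction of the rate.

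\begin{theorem}[Nonlinear Feedback Saves Energy]
\label{thm:cue}
For $K=2$ and $\sigma_1^2=\sigma_2^2=\sigma^2$,
\begin{equation}
\label{eq:cue}
\lim_{P\downarrow0}\frac{C_{\lin}(P)}{P}=\frac1{2\sigma^2}
\qquad\text{and}\qquad
\lim_{P\downarrow0}\frac{C(P)}{P}\geq\frac{\frac12+2\log2}{\frac12+\log2+H_b(\frac13)}\,\frac1{2\sigma^2}>\frac{1.0309}{2\sigma^2}
\end{equation}
where $H_b$ is the binary entropy function.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof3}.
\end{IEEEproof}
With $N_0=2\sigma^2$, the minimum $E_{\mathrm b}/N_0$ is thus $-1.59$dB for linear codes and less than $-1.72$dB for general codes.

\section{Flash Signaling Within a Linear Code}
\label{sec:flash}
We group the channel uses in pairs and regard each pair, divided by $\sqrt2$, as one complex channel use. The noise $Z_{i,t}$ is then circularly-symmetric with variance $\sigma_i^2$, and the power is the average of $\E|X_t|^2$. Rates are still measured per real channel use. This convention holds through Section~\ref{sec:proof2}.

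We identify a sequence $(h_t)_{t\geq0}$ with the power series $h(z)=\sum_th_tz^t$, and we write $\langle h,f\rangle=\sum_th_tf_t^*$ and $\|h\|^2=\langle h,h\rangle$. The indicator function is denoted by $\I{\cdot}$.

\subsection{The Linear Code}
The following is a transfer-function description of codes of the type studied in \cite{elia,amf}.

\begin{definition}[Linear Design]
A \emph{linear design} consists of disjoint finite subsets $\mathcal{B}_1,\ldots,\mathcal{B}_K$ of $\{z\colon0<|z|<1\}$ and functions $T_1,\ldots,T_K$, analytic on a neighborhood of the closed unit disc, such that for all $i,j$
\begin{equation}
\label{eq:interp}
T_j(0)=0,\qquad T_j(b)=\I{i=j}\quad\text{for }b\in\mathcal{B}_i.
\end{equation}
Its rates and its power are
\begin{equation}
R_i=\sum_{b\in\mathcal{B}_i}\log\frac1{|b|},\qquad P_0=\sum_i\sigma_i^2\|T_i\|^2.
\end{equation}
\end{definition}
Let $\mathcal{B}=\bigcup_i\mathcal{B}_i$ and $J=|\mathcal{B}|$. Extend the noise to all integer times and define the stationary processes
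\begin{equation}
\tilde X_t\triangleq-\sum_j\sum_{s\geq1}T_{j,s}Z_{j,t-s},\qquad\tilde Y_{i,t}\triangleq\tilde X_t+Z_{i,t}.
\end{equation}
Let $X^\circ_t$ and $Y^\circ_{i,t}$ be the same expressions with the noise at negative times replaced by zero. The transmitter can compute $X_t^\circ$ from the feedback. For $b\in\mathcal{B}_i$ and $s\geq0$, the coefficient of $Z_{j,s}$ in $\sum_{t\geq0}b^t\tilde Y_{i,t}$ is $b^s(\I{i=j}-T_j(b))=0$. Hence
\begin{equation}
\label{eq:cancel}
\sum_{t\geq0}b^t\tilde Y_{i,t}\ \text{ depends only on the noise at negative times, and }\ \sum_{t\geq0}b^tY^\circ_{i,t}=0.
\end{equation}

\begin{lemma}
\label{lem:linear}
Every linear design satisfies $P_{\lin}(\bR)\leq P_0$.
\end{lemma}
\begin{IEEEproof}
Fix $0<\epsilon<1$. Map $M_i$ to points $\theta_b$, $b\in\mathcal{B}_i$, where $\theta_b$ lies on a square grid of spacing $|b|^{n(1-\epsilon)}$ in the unit square of $\mathbb{C}$. Over $n$ complex channel uses this allows rate $(1-\epsilon)R_i$. Let $m$ be the polynomial of degree less than $J$ with $m(b)=\theta_b$ on $\mathcal{B}$, and send $X_t=m_t+X^\circ_t$ for $0\leq t<n$. Since $Z_{j,t}=Y_{j,t}-X_t$, this code is linear. Its expected energy is at most $nP_0+O(1)$. By \eqref{eq:cancel}, for $b\in\mathcal{B}_i$,
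\begin{equation}
\label{eq:decode}
\sum_{t<n}b^tY_{i,t}=\theta_b-\sum_{t\geq n}b^tY^\circ_{i,t}.
\end{equation}
The last sum has standard deviation $O(|b|^n)$, so rounding to the grid recovers $\theta_b$ with probability tending to one. Let $\epsilon$ tend to zero.
\end{IEEEproof}

\subsection{The Flash}
\begin{lemma}[Flash Criterion]
\label{lem:flash}
Consider a linear design. Let $\Gamma$ be a unit-variance element of the closed complex-linear span of $\{Z_{j,t}\colon t<0\}$, and let
\begin{equation}
x_t\triangleq\E[\tilde X_t\Gamma^*]=\E[\tilde Y_{i,t}\Gamma^*],\quad t\geq0.
\end{equation}
If some finitely supported sequence $(f_t)_{t\geq0}$ with $\|f\|=1$ satisfies
\begin{equation}
\label{eq:criterion}
\max_i\E\bigl|\langle\tilde Y_i,f\rangle\bigr|^2<\sum_{t\geq0}|x_t|^2
\end{equation}
then $P^\star(\bR)<P_0$.
\end{lemma}
When $\Gamma$ is near a large number $\xi$, the linear code spends about $\xi^2$ times the RHS of \eqref{eq:criterion} on correcting it. Announcing this event costs about $\xi^2$ times the left-hand side.

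\begin{IEEEproof}
Choose $L$ such that $f$ is supported on $\{0,\ldots,L-1\}$ and \eqref{eq:criterion} still holds when $x$ is truncated to this set. From now on $x$ denotes the truncation. Choose positive numbers $\nu,\Upsilon,A$ with
\begin{equation}
\label{eq:order}
\max_i\E|\langle\tilde Y_i,f\rangle|^2\leq\nu<\Upsilon^2<A^2<\|x\|^2
\end{equation}
and put $h\triangleq Af-x$ and $N\triangleq L+J$. Since the points of $\mathcal{B}$ are distinct and nonzero, there are sequences $w_1,\ldots,w_K$ supported on $\{L,\ldots,N-1\}$ with
\begin{equation}
w_i(b)=h(b)\,\I{b\in\mathcal{B}_i},\quad b\in\mathcal{B}.
\end{equation}
None of these choices depends on the amplitude $\xi>0$, which we fix last.

\emph{The code.} We modify the code of Lemma~\ref{lem:linear}, with $n$ a multiple of $N$, by sending $X_t=m_t+X_t^\circ+H_t$. Time is divided into frames of length $N$. In the first frame, which contains the support of $m$, we set $H_t=0$. Consider a later frame, starting at time $s$. Let $\Gamma_s$ be $\Gamma$ shifted by $s$, with the noise at negative times replaced by zero. The transmitter computes
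\begin{equation}
F\triangleq\I{|\Gamma_s-\xi|\leq1}
\end{equation}
and sets $H_{s+t}=\xi Fh_t$ for $0\leq t<L$. Receiver~$i$ applies the threshold quantizer
\begin{equation}
D_i\triangleq\mathrm{I}\Bigl\{\operatorname{Re}\sum_{t<L}f_t^*Y_{i,s+t}\geq\Upsilon\xi\Bigr\}.
\end{equation}
The transmitter learns $D_1,\ldots,D_K$ from the feedback and sets
\begin{equation}
H_{s+t}=\xi\sum_i(D_i-F)w_{i,t},\quad L\leq t<N.
\end{equation}

\emph{Probability of error.} For $b\in\mathcal{B}_i$,
\begin{equation}
\sum_{t=0}^{N-1}b^{s+t}H_{s+t}=\xi b^sh(b)\bigl(F+(D_i-F)\bigr)=\xi b^sh(b)D_i.
\end{equation}
Receiver~$i$ knows this number, whether or not $D_i=F$. Subtracting it for every frame, the receiver obtains exactly the RHS of \eqref{eq:decode}. The rates and the probability of error are therefore those of the linear code.

\emph{Detection.} We first analyze a frame in the stationary regime, i.e., with $s=0$, with $m=0$, and with $(\Gamma,\tilde X,\tilde Y_i)$ in place of $(\Gamma_s,X^\circ,Y_i^\circ)$. The density of $\Gamma$ is $\pi^{-1}e^{-|z|^2}$, so
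\begin{equation}
\label{eq:p}
p\triangleq\Pr(F=1)\geq e^{-(\xi+1)^2}.
\end{equation}
By \eqref{eq:order} and \eqref{eq:p}, as $\xi\to\infty$,
\begin{equation}
\Pr(D_i=1,F=0)\leq\Pr\bigl(\operatorname{Re}\langle\tilde Y_i,f\rangle\geq\Upsilon\xi\bigr)\leq e^{-\Upsilon^2\xi^2/\nu}=o(p).
\end{equation}
If $F=1$, then the quantizer's input is the real part of
\begin{equation}
\langle\tilde Y_i+\xi h,f\rangle=A\xi+(\Gamma-\xi)\langle x,f\rangle+\langle\tilde Y_i-\Gamma x,f\rangle.
\end{equation}
The second term is at most $\|x\|$ in magnitude. The third is independent of $\Gamma$, and its law does not depend on $\xi$. Since $A>\Upsilon$, it follows that $\Pr(D_i=0\mid F=1)\to0$. Thus the event $\mathcal{E}$ that $D_i\neq F$ for some $i$ satisfies
\begin{equation}
\label{eq:mismatch}
\Pr(\mathcal{E})=o(p).
\end{equation}

\emph{Energy.} For $0\leq t<L$, the centered variable $\tilde X_t-\Gamma x_t$ is independent of $\Gamma$, so $\E[F\tilde X_t]=\E[F\Gamma]x_t$. Moreover, $|\E[F\Gamma]-p\xi|\leq p$. The expected energy in the first $L$ slots therefore changes by
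\begin{align}
2\xi\operatorname{Re}\bigl(\E[F\Gamma]\langle x,h\rangle\bigr)+p\xi^2\|h\|^2
&=p\xi^2\bigl(\|x+h\|^2-\|x\|^2\bigr)+O(p\xi)\nonumber\\
&=p\xi^2\bigl(A^2-\|x\|^2\bigr)+O(p\xi).\label{eq:saving}
\end{align}
In the last $J$ slots, $H$ vanishes outside $\mathcal{E}$ and has norm at most $c\xi$ for a constant $c$. Let $G$ be the norm of $\tilde X$ over these slots. For every $c'>0$, the expected energy there increases by at most
\begin{equation}
c^2\xi^2\Pr(\mathcal{E})+2c\xi\,\E\bigl[G\,\I{\mathcal{E}}\bigr]
\leq(c^2+2cc')\xi^2\Pr(\mathcal{E})+2c\xi\,\E\bigl[G\,\I{G>c'\xi}\bigr].
\end{equation}
Since $G$ has Gaussian tails, \eqref{eq:p} and \eqref{eq:mismatch} show that this is $o(p\xi^2)$ if $c'$ is large enough. By \eqref{eq:order} and \eqref{eq:saving}, we can thus fix $\xi$ so that the total change $\Delta$ in the frame's expected energy is negative.

We return to the actual code. The change in energy in the frame starting at $s$ is a fixed function of the Gaussian vector formed by $\Gamma_s$ and the values of $X^\circ$ and $Y_1^\circ,\ldots,Y_K^\circ$ in that frame. As $s\to\infty$, the covariance of this vector tends to the stationary one. The function grows at most linearly, and its discontinuities have probability zero under the stationary law. Hence its expectation tends to $\Delta$. The power of the code thus tends to $P_0+\Delta/N<P_0$ as $n\to\infty$.
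\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}
The proof has four steps:
\begin{enumerate}
\item We construct a family of linear designs and deduce Part~1) (Section~\ref{sub:family}).
\item We show that under \eqref{eq:middle} one of them is the best linear code (Section~\ref{sub:best}).
\item We compute its output covariances and choose the frequency of the pulse (Section~\ref{sub:tone}).
\item We verify the flash criterion (Section~\ref{sub:verify}).
\end{enumerate}
We write $\alpha\triangleq1/a_1$ and $\beta\triangleq1/a_2$, and we use the identities
\begin{equation}
\label{eq:ident}
u(1+k_i)=a_i,\qquad u^2(1-k_1k_2)=1,\qquad k_1(a_2^2-1)=k_2(a_1^2-1).
\end{equation}

\subsection{A Family of Linear Designs}
\label{sub:family}
Fix $v\in[u,a_1)$. We first find a rational function $\Phi$, of modulus one on the unit circle, with
\begin{equation}
\Phi(0)=\alpha,\qquad\Phi(-\beta)=1/v.
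\end{equation}
For $v=u$, take $\Phi(z)=(\alpha-z)/(1-\alpha z)$. For $v>u$, consider
\begin{equation}
\Phi(z)=\frac{b-z}{1-bz}\cdot\frac{b'+z}{1+b'z},\qquad\alpha<b<1,\quad b'=\alpha/b.
\end{equation}
Then $\Phi(0)=\alpha$. The value $\Phi(-\beta)$ tends to $1/u>1/v$ as $b\downarrow\alpha$, and to $(\alpha-\beta)/(1-\alpha\beta)<\alpha<1/v$ as $b\uparrow1$. Hence it equals $1/v$ for some $b$.

Let $\mathcal{B}_1$ be the set of zeros of $\Phi$, and let $\mathcal{B}_2=\{-\beta\}$. These sets are disjoint and give the rates $R_1$ and $R_2$. Define $\Psi_0=0$ and $\Psi_t=(a_2^2-1)(-\beta)^t$ for $t\geq1$. Summing geometric series yields
\begin{equation}
\label{eq:Psi}
\Psi(-\beta)=1,\qquad\|\Psi\|^2=a_2^2-1,\qquad\sum_s\Psi_s\Psi_{s+t}=\Psi_t,\quad t\geq1.
\end{equation}
The functions $T_1,T_2$ defined by
\begin{equation}
\label{eq:T}
1-T_1(z)=\Phi(z)\bigl(a_1-(a_1-v)\Psi(z)\bigr),\qquad T_2(z)=v\,\Phi(z)\Psi(z)
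\end{equation}
satisfy \eqref{eq:interp}. Multiplication by $\Phi$ preserves norms, and $\|1-T_1\|^2=1+\|T_1\|^2$. The power of this design is therefore
\begin{align}
P_0(v)&=\sigma_1^2(a_1^2-1)+(a_2^2-1)\bigl[\sigma_1^2(a_1-v)^2+\sigma_2^2v^2\bigr]\nonumber\\
&=P_{\mathrm{OL}}(\bR)+(\sigma_1^2+\sigma_2^2)(a_2^2-1)(v-v_0)^2,\qquad v_0\triangleq\frac{a_1\sigma_1^2}{\sigma_1^2+\sigma_2^2}.\label{eq:Pv}
\end{align}
We always have $v_0<a_1$. By \eqref{eq:ident}, $v_0\geq u$ if, and only if, $k_1\sigma_1^2\geq\sigma_2^2$. In that case we can take $v=v_0$, and Lemma~\ref{lem:linear} and \eqref{eq:ol} yield \eqref{eq:tight}. Exchanging the receivers completes the proof of Part~1).

\subsection{The Best Linear Code}
\label{sub:best}
Assume \eqref{eq:middle} from now on, and take $v=u$. By \eqref{eq:ident}, $P_0(u)$ is the RHS of \eqref{eq:strict}. We show that no linear code needs less power.

Let $\bR\in\mathcal{C}_{\lin}(P)$, take $p_1,p_2,\rho$ from Proposition~\ref{prop:lin}, and put $c=\rho\sqrt{p_1p_2}$. Since
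\begin{equation*}
p_1-2k_1c+k_1^2p_2=p_1(1-\rho^2)+(\rho\sqrt{p_1}-k_1\sqrt{p_2})^2
\end{equation*}
and likewise with the indices exchanged, \eqref{eq:mac} implies
\begin{subequations}
\label{eq:three}
\begin{align}
p_1-2k_1c+k_1^2p_2&\geq a_1^2-1\\
p_2-2k_2c+k_2^2p_1&\geq a_2^2-1\\
p_1+p_2+2c&\geq a_1^2a_2^2-1.
\end{align}
\end{subequations}
Multiply these inequalities by
\begin{equation}
\lambda_1=\frac{u^2(\sigma_1^2-k_2\sigma_2^2)}{1+k_1},\qquad
\lambda_2=\frac{u^2(\sigma_2^2-k_1\sigma_1^2)}{1+k_2},\qquad
\lambda_3=k_1\lambda_1+k_2\lambda_2
\end{equation}
which are positive by \eqref{eq:middle}, and add them. By \eqref{eq:ident}, the left-hand sides add up to $\sigma_1^2p_1+\sigma_2^2p_2$, identically in $(p_1,p_2,c)$. Again by \eqref{eq:ident}, all three inequalities are equalities at $p_i=u^2(a_i^2-1)$ and $c=k_1p_2=k_2p_1$. The right-hand sides thus add up to $P_0(u)$. Hence $P\geq P_0(u)$, and with Lemma~\ref{lem:linear} we obtain $P_{\lin}(\bR)=P_0(u)$.

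\subsection{The Frequency of the Pulse}
\label{sub:tone}
Let $r_i(t)\triangleq\E[\tilde Y_{i,t}\tilde Y_{i,0}^*]$. It is real and even, because $T_1$ and $T_2$ have real coefficients. The process $\tilde Y_1$ results from filtering $Z_1$ by $1-T_1$ and $Z_2$ by $-T_2$. The common factor $\Phi$ in \eqref{eq:T} does not affect its spectrum. By \eqref{eq:Psi} and $a_1-u=k_1u$, we thus have for $t\geq1$
\begin{align}
r_1(t)&=\Bigl[\sigma_1^2\bigl((a_1-u)^2-a_1(a_1-u)\bigr)+\sigma_2^2u^2\Bigr]\Psi_t\nonumber\\
&=g_1(-\beta)^t,\qquad g_1\triangleq u^2(a_2^2-1)(\sigma_2^2-k_1\sigma_1^2).\label{eq:r1}
\end{align}
For $v=u$, \eqref{eq:T} reads
\begin{equation}
T_1(z)=\frac{u(1-\alpha^2)}{\alpha}\frac{z(z+\beta)}{(1-\alpha z)(1+\beta z)},\qquad
T_2(z)=\frac{u(1-\beta^2)}{\beta}\frac{z(z-\alpha)}{(1-\alpha z)(1+\beta z)}.
\end{equation}
Exchanging $\alpha$ with $\beta$ and $z$ with $-z$ exchanges these two functions. Therefore, for $t\geq1$,
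\begin{equation}
\label{eq:r2}
r_2(t)=g_2\alpha^t,\qquad g_2\triangleq u^2(a_1^2-1)(\sigma_1^2-k_2\sigma_2^2).
\end{equation}
Condition \eqref{eq:middle} says precisely that $g_1$ and $g_2$ are positive.

Since $|\alpha-\beta|<1-\alpha\beta$, there is a frequency $\omega$ with
\begin{equation}
\cos\omega=\frac{\alpha-\beta}{1-\alpha\beta}.
\end{equation}
Substituting this in $\sum_{t\geq1}y^t\cos\omega t=y(\cos\omega-y)/(1+y^2-2y\cos\omega)$ gives
\begin{equation}
\label{eq:coincide}
\sum_{t\geq1}(-\beta)^t\cos\omega t=\sum_{t\geq1}\alpha^t\cos\omega t=\sum_{t\geq1}(-\alpha\beta)^t=-\zeta,\qquad\zeta\triangleq\frac{\alpha\beta}{1+\alpha\beta}.
\end{equation}
Let $f_t=\ell^{-1/2}e^{\ii\omega t}$ for $0\leq t<\ell$, and $f_t=0$ otherwise. As $\ell\to\infty$,
\begin{equation}
\label{eq:Lambda}
\E|\langle\tilde Y_i,f\rangle|^2=r_i(0)+2\sum_{t=1}^{\ell-1}\Bigl(1-\frac t\ell\Bigr)r_i(t)\cos\omega t\ \longrightarrow\ \Lambda_i\triangleq r_i(0)-2g_i\zeta.
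\end{equation}
The limit $\Lambda_i$ is the spectral density of $\tilde Y_i$ at $\omega$. It is positive because $T_1$ and $T_2$ have no zeros on the unit circle.

\subsection{The Flash Saves Power}
\label{sub:verify}
Pick $i$ with $\Lambda_i=\max\{\Lambda_1,\Lambda_2\}$. Let $b$ be the element of $\mathcal{B}_i$, so $b=\alpha$ if $i=1$ and $b=-\beta$ if $i=2$. In either case, by \eqref{eq:r1} and \eqref{eq:r2},
\begin{equation}
\label{eq:rb}
\sum_{t\geq1}r_i(t)b^t=g_i\sum_{t\geq1}(-\alpha\beta)^t=-g_i\zeta.
\end{equation}
The sequence $d_t=\sqrt{1-b^2}\,b^t$ has norm one and satisfies $\sum_sd_sd_{s+t}=b^t$. Hence
\begin{equation}
\E|\langle\tilde Y_i,d\rangle|^2=r_i(0)+2\sum_{t\geq1}r_i(t)b^t=\Lambda_i.
\end{equation}
Thus $\Gamma\triangleq\langle\tilde Y_i,d\rangle/\sqrt{\Lambda_i}$ has unit variance, and by \eqref{eq:cancel} it depends only on the noise at negative times. The corresponding sequence $x$ in Lemma~\ref{lem:flash} satisfies $\langle x,d\rangle=\sqrt{\Lambda_i}$ and, by \eqref{eq:rb},
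\begin{equation}
x_0=\frac{d_0\,(r_i(0)-g_i\zeta)}{\sqrt{\Lambda_i}}=\sqrt{\Lambda_i}\,d_0+\frac{g_i\zeta d_0}{\sqrt{\Lambda_i}}.
\end{equation}
By the Pythagorean Theorem,
\begin{equation}
\|x\|^2=\Lambda_i+\bigl\|x-\sqrt{\Lambda_i}\,d\bigr\|^2\geq\Lambda_i+\frac{g_i^2\zeta^2(1-b^2)}{\Lambda_i}>\max\{\Lambda_1,\Lambda_2\}.
\end{equation}
In view of \eqref{eq:Lambda}, the criterion \eqref{eq:criterion} holds for large $\ell$. Lemma~\ref{lem:flash} gives $P^\star(\bR)<P_0(u)=P_{\lin}(\bR)$, which proves Part~2).

\section{Proofs: Sum Capacity}
\label{sec:proof2}
\subsection{Proof of Theorem~\ref{thm:sum}, Part 1)}
By scaling we may assume $\sigma^2=1$. For $0<\alpha<1$ put $q=\alpha^K$ and $\eta=e^{2\pi\ii/K}$. Let $\mathcal{B}_j=\{\alpha\eta^j\}$ and
\begin{equation}
T_j(z)=\frac1K\sum_{l=1}^K\eta^{-jl}G_l(z),\qquad G_l(z)\triangleq\Bigl(\frac z\alpha\Bigr)^l\frac{1-q^2}{1-qz^K}.
\end{equation}
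Since $G_l(\alpha\eta^j)=\eta^{jl}$, this is a linear design in which every rate is $\log(1/\alpha)$. The process $-\tilde X$ is the sum over $l$ of the outputs of the filters $G_l$ driven by $K^{-1}\sum_j\eta^{-jl}Z_j$. These $K$ driving processes are independent and white with variance $1/K$. Consequently,
\begin{equation}
\label{eq:PK}
P_0=(1-q^2)V,\qquad V\triangleq\frac1K\sum_{l=1}^K\alpha^{-2l}.
\end{equation}
Furthermore, $\E[\tilde X_t\tilde X_0^*]$ equals $P_0q^m$ at $t=mK$, $m\geq0$, and is zero at all other $t\geq0$.

The power $P_0$ is continuous in $\alpha$, with limits $\infty$ and $0$ at the endpoints, so we can choose $\alpha$ with $P_0=P$. The number $\phi=K(1-\alpha^2)/(1-q^2)$ lies in $[1,K]$ and satisfies
\begin{equation}
1+\phi P=\alpha^{-2K},\qquad1+\phi(K-\phi)P/K=\alpha^{-2(K-1)}.
\end{equation}
It therefore solves \eqref{eq:phi}, and
\begin{equation}
\label{eq:ClinK}
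C_{\lin}(P)=K\log(1/\alpha).
\end{equation}

We apply Lemma~\ref{lem:flash} with $\Gamma=\tilde X_0/\sqrt{P_0}$, for which $\|x\|^2=P_0/(1-q^2)=V$. Let $f_{mK}=(-1)^m\ell^{-1/2}$ for $0\leq m<\ell$, and let $f$ be zero elsewhere. For $m\geq1$, only $G_K$ contributes to the coefficient $T_{j,mK}$, which equals $(1-q^2)q^{m-2}/K$. Thus, for every $j$,
\begin{equation}
\E[\tilde Y_{j,mK}\tilde Y_{j,0}^*]=P_0q^m-T_{j,mK}=(1-q^2)Wq^m,\qquad W\triangleq V-\frac1{Kq^2}.
\end{equation}
As $\ell\to\infty$, the variance of $\langle\tilde Y_j,f\rangle$ therefore tends to $\Lambda\triangleq1+P_0-2q(1-q)W$. We have
\begin{equation}
V-\Lambda=(2-q)\,qW-\frac{K-1}K,\qquad qW=\frac1K\sum_{l=1}^{K-1}\alpha^{K-2l}\geq\frac{K-1}K
\end{equation}
where the inequality holds because the $K-1$ summands have geometric mean one. Since $q<1$, this gives $V>\Lambda$. Hence \eqref{eq:criterion} holds for large $\ell$, and $P^\star(\bR)<P$. The claim follows from \eqref{eq:interior} and \eqref{eq:ClinK}.

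\subsection{Proof of Theorem~\ref{thm:sum}, Part 2)}
Let $\bR\in\mathcal{C}_{\lin}(P)$ have sum rate $C_{\lin}(P)$. Both rates are positive, because feedback does not increase the capacity of either single-user channel. By \eqref{eq:interior}, it suffices to find positive rates with the same sum and with $P^\star<P$. If \eqref{eq:middle} holds, then $\bR$ itself will do, by Theorem~\ref{thm:main}.

Otherwise assume, without loss of generality, that $k_1\sigma_1^2\geq\sigma_2^2$. Then $v_0\geq u$ and $P_{\mathrm{OL}}(\bR)\leq P$. Replace $\bR$ by $(R_1-\epsilon,R_2+\epsilon)$. Since
\begin{equation}
P_{\mathrm{OL}}(\bR)=\sigma_0^2a_1^2a_2^2+(\sigma_1^2-\sigma_0^2)a_1^2-\sigma_1^2
\end{equation}
and $\sigma_1^2>\sigma_0^2$, the derivative of $P_{\mathrm{OL}}$ with respect to $\epsilon$ is negative. With $v=\max\{u,v_0\}$ evaluated at the new rates, the other term in \eqref{eq:Pv} is $O(\epsilon^2)$. For small $\epsilon>0$ the new rates thus need power less than $P$.

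\section{Proof of Theorem~\ref{thm:cue}}
\label{sec:proof3}
We return to real channel uses and assume $\sigma^2=1$. The first limit in \eqref{eq:cue} follows from \eqref{eq:PK} and \eqref{eq:ClinK} with $K=2$ and $\alpha\uparrow1$. The second limit exists because $C(\cdot)$ is concave and $C(0)=0$.

To bound it, we use the fact that the residual error of a Schalkwijk--Kailath code is independent of the intended receiver's outputs but correlated with those of the other receiver. We quantize this error to one bit and send the bits of both users by one Slepian--Wolf code \cite{slepianwolf}, as in \cite{tuncel}.

Let $\delta=1/(2n)$. Given a symbol $S_0$ for Receiver~1, send $X_t=\sqrt\delta\,S_t$ for $0\leq t<n$, where
\begin{equation}
\label{eq:SK}
S_{t+1}=\sqrt{1+\delta}\,S_t-\sqrt{\frac{\delta}{1+\delta}}\,Y_{1,t}=\frac{S_t-\sqrt\delta\,Z_{1,t}}{\sqrt{1+\delta}}.
\end{equation}
Let $S_0$ be standard Gaussian. By induction, $S_t$ is standard Gaussian and independent of $Y_{1,0},\ldots,Y_{1,t-1}$. The expected energy is $n\delta=1/2$. Write $\mathbf{Y}_1$ for the $n$ outputs of Receiver~1. By \eqref{eq:SK}, $S_0$ is a linear function of $\mathbf{Y}_1$ plus $(1+\delta)^{-n/2}S_n$. The bit $U_1\triangleq\I{S_n\geq0}$ is uniform, independent of $\mathbf{Y}_1$, and determined by $(S_0,\mathbf{Y}_1)$. Hence, as $n\to\infty$,
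\begin{equation}
\label{eq:In}
I(S_0;\mathbf{Y}_1,U_1)=\frac n2\log(1+\delta)+\log2\ \longrightarrow\ \frac14+\log2.
\end{equation}

Receiver~2 computes $B\triangleq\sqrt\delta\sum_{t<n}Y_{2,t}$. Since $\E[S_sS_t]=(1+\delta)^{-|t-s|/2}$, and since the noise of Receiver~2 is independent of $(S_t)$, the moments of $B$ are Riemann sums:
\begin{align}
\E[S_nB]&\longrightarrow\int_0^{1/2}e^{-t/2}\,dt=2(1-e^{-1/4})>0.44\\
\E[B^2]&\longrightarrow\frac12+\int_0^{1/2}\!\!\int_0^{1/2}e^{-|t-s|/2}\,ds\,dt=\frac52-8(1-e^{-1/4})<0.74.
\end{align}
For large $n$, the correlation coefficient $\varrho$ of the Gaussian pair $(S_n,B)$ thus exceeds $1/2$. The guess $\I{B\geq0}$ then differs from $U_1$ with probability $\pi^{-1}\arccos\varrho<1/3$. In $n$ further channel uses we do the same for Receiver~2. This produces a bit $U_2$ that Receiver~1 can guess equally well.

Now draw for each user an independent codebook of length $N$ with independent standard Gaussian entries, and send every symbol of the two codewords as above. Averaged over the codebooks, the $N$ pairs $(U_1,U_2)$ and the corresponding guesses are independent and identically distributed. Given either receiver's guess, the conditional entropy of $(U_1,U_2)$ is less than $\log2+H_b(1/3)$. By random binning, a single index of $N(\log2+H_b(1/3))$ nats lets both receivers recover all $2N$ bits with probability tending to one. The transmitter knows these bits. It sends the index with a low-power code for the Gaussian channel, which both receivers can decode, at energy $2+\epsilon$ per nat.

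Having recovered its bits, each receiver sees a memoryless channel with mutual information \eqref{eq:In}, and can decode its message at any smaller rate per symbol. By Markov's Inequality, some choice of codebooks and bins has vanishing probability of error and an expected energy of at most $1+\epsilon$ times the average. Letting $N\to\infty$, then $\epsilon\downarrow0$ and $n\to\infty$, the number of nats delivered per unit-energy approaches
\begin{equation}
\frac{2\bigl(\frac14+\log2\bigr)}{2\cdot\frac12+2\bigl(\log2+H_b(\frac13)\bigr)}.
\end{equation}
For fixed $n$ and $\epsilon$ the blocklength is linear in $N$, so padding with zeros gives the same number of nats per unit-energy at every sufficiently small power. This proves Theorem~\ref{thm:cue}.

\section{Summary and Conclusion}
\label{sec:conclusion}
Linear feedback does not achieve the capacity region of the two-receiver Gaussian broadcast channel with independent noises, whatever the power and the noise variances. It is optimal at a pair of positive rates exactly when $k_1\sigma_1^2\geq\sigma_2^2$ or $k_2\sigma_2^2\geq\sigma_1^2$. At all other such pairs, neither output of the best linear design is white, and a rare pulse detected by one-bit quantizers saves power. For equally noisy receivers, linear feedback also misses the sum capacity at every SNR and for every $K\geq2$.

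We have not determined $P^\star(\bR)$ under \eqref{eq:middle}. Even the capacity per unit-energy remains open: for two equally noisy receivers, Theorem~\ref{thm:cue} and \eqref{eq:ol} place it between $1.03$ and $4/3$ times its value without feedback.

\end{document}
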